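\documentclass[11pt,a4paper,oneside]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs,mathtools}
\usepackage[shortlabels]{enumitem}
\usepackage{fullpage}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\W}{\mathscr{W}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\psum}{\mathbin{\square}}
\newcommand{\body}[1]{\langle\!\langle #1\rangle\!\rangle}
\DeclarePairedDelimiter{\av}{\langle}{\rangle}
\DeclareMathOperator*{\esssup}{ess\,sup}
\DeclareMathOperator{\supp}{supp}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{ltheorem}{Theorem}
\renewcommand{\theltheorem}{\Alph{ltheorem}}
\newtheorem{lcorollary}[ltheorem]{Corollary}
\theoremstyle{definition}
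\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{Qualitative weighted estimates imply quantitative ones}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove a uniform boundedness principle for Muckenhoupt weights: if an operator is bounded on $L^p(w)$ for each $w\in A_p$, then its norm is at most an increasing function of $[w]_{A_p}$. No linearity, kernel estimate or invariance is assumed. The proof combines Baire's theorem with a truncation of one weight by another that preserves any common bound on their characteristics. We also treat general bases and multilinear weights. As applications, qualitative weighted boundedness of a linear operator is equivalent to sparse domination away from the endpoint, and the maximal operator of every Muckenhoupt basis is controlled by a function of the characteristic, which may grow arbitrarily fast.
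\end{abstract}

\maketitle

\section{Introduction}

The classes $A_p$ were introduced by Muckenhoupt \cite{Muc} to describe the weights for which the Hardy--Littlewood maximal operator is bounded on $L^p(w)$. They were soon found to govern singular integrals as well \cite{HMW,CF}. Writing $\av{f}_Q$ for the average of $f$ over a cube $Q\subset\R^d$, we have $w\in A_p$ when
\[
 [w]_{A_p}:=\sup_Q\,\av{w}_Q\av{w^{1-p'}}_Q^{p-1}<\infty ,
\]
where the last factor is read as $\esssup_Qw^{-1}$ if $p=1$. Rubio de Francia's extrapolation theorem \cite{RdF} gave a special status to operators that are bounded for \emph{all} weights in such a class. Later work, from Buckley's estimate for the maximal operator \cite{Buc} to Hyt\"onen's $A_2$ theorem \cite{Hyt}, determined how the norms of the classical operators grow with $[w]_{A_p}$.

There are, however, two meanings of ``bounded for all $A_p$ weights''. For a map $T$ from $L^\infty_c(\R^d)$ to the space $L^0(\R^d)$ of measurable functions, let $\|T\|_{L^p(w)}$ be the least $C\in[0,\infty]$ such that $\|Tf\|_{L^p(w)}\le C\|f\|_{L^p(w)}$ for all $f\in L_c^\infty(\R^d)$. For a bounded sublinear operator on $L^p(w)$ this is the operator norm, by density. The \emph{qualitative} statement is
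\begin{equation}\label{eq:qual}
 \|T\|_{L^p(w)}<\infty,\qquad w\in A_p .
\end{equation}
The \emph{quantitative} statement is that, for some increasing function $\phi\colon[1,\infty)\to[0,\infty)$,
\begin{equation}\label{eq:quant}
 \|T\|_{L^p(w)}\le\phi([w]_{A_p}),\qquad w\in A_p .
\end{equation}
Here and below, increasing means non-decreasing.

Both forms are in use. Extrapolation is often quoted with hypothesis \eqref{eq:qual}, as in the introductions of \cite{LL,LN}. On the other hand, an argument that builds a weight out of the function being estimated needs a bound that is independent of that weight. Thus \eqref{eq:quant} is assumed in quantitative extrapolation \cite{DGPP,Duo} and in the passage from weighted estimates to sparse domination \cite{LL}. It is also the hypothesis of the commutator bounds in \cite{CPP} and of the continuity theorem in \cite{PV}. The closed graph theorem can sometimes replace \eqref{eq:quant} when only a qualitative conclusion is wanted, but it gives no control in terms of the characteristic. This leaves the following question:
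\begin{quote}
Can an operator be bounded on $L^p(w)$ for every $w\in A_p$, while its norms are unbounded along a sequence of weights with bounded characteristics?
\end{quote}
We have not found the question stated explicitly in the literature, and we know of no earlier answer, even for linear operators with $p=2$ and $d=1$.

The usual Banach--Steinhaus argument does not decide it. For linear $T$, interpolation with change of measure shows that $b\mapsto\log\|T\|_{L^p(e^b)}$ is convex, and a category argument in $\mathrm{BMO}$ gives a bound near each point. But a continuous convex function on a Banach space can be unbounded on a ball, as $x\mapsto\sum_n|x_n|^n$ is on $c_0$. Our main result shows that weighted norms never behave in this way.

\begin{ltheorem}\label{thm:A}
Let $1\le p<\infty$, let $K\geq1$ and let $T\colon L^\infty_c(\R^d)\to L^0(\R^d)$ be any map. If $\|T\|_{L^p(w)}<\infty$ for every weight $w$ with $[w]_{A_p}\le K$, then
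\[
 \sup_{[w]_{A_p}\le K}\|T\|_{L^p(w)}<\infty .
\]
In particular, \eqref{eq:qual} and \eqref{eq:quant} are equivalent.
\end{ltheorem}

The same $K$ occurs in the hypothesis and in the conclusion. Theorem \ref{thm:A} is a special case of Theorem \ref{thm:connected}, which also covers multi-parameter weights and weak-type, limited range and off-diagonal estimates. It shows in addition that, when the supremum is infinite, the estimate fails for a generic weight with $[w]_{A_p}\le K$. A version for classes of weights defined by the boundedness of a convolution operator is given in Corollary \ref{cor:comparison}.

We apply Baire's theorem to the set $\{[w]_{A_p}\le K\}$ in the topology of $L^1_{\loc}$. The main point is that every non-empty open subset contains a weight comparable to \emph{any} prescribed weight $v$ in the set, with a ratio of comparison constants that is independent of $v$. To obtain it, we truncate a fixed weight $u$ from below by $\delta v$ and from above by $v/\delta$; see Lemmas \ref{lem:stable} and \ref{lem:trunc}.

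The closest argument known to us is due to Braga \cite[Theorem E]{Bra}. He uses Baire's theorem on the compact space of normalized $1$-Lipschitz functions $h$ on a discrete metric space to find a common strip of analyticity for the maps $t\mapsto e^{ith}ae^{-ith}$, where $a$ is an operator on $\ell^2$. The stability of $A_p$ under maxima and minima is well known (see \cite[Section 5]{BBS}), and truncation by constants does not increase the characteristic \cite{RVV}. The exact stability that we need is an instance of the classical fact that sums and intersections are exact interpolation methods.

\medskip

Our first application concerns sparse domination. Put $\av{f}_{r,Q}:=\av{|f|^r}_Q^{1/r}$. A family $\mathcal S$ of cubes is $\eta$-sparse if its members $Q$ contain pairwise disjoint measurable sets of measure at least $\eta|Q|$. A linear map $T\colon L^\infty_c(\R^d)\to L^1_{\loc}(\R^d)$ has an \emph{$(r,s)$-sparse bound} if there are $C,\eta>0$ such that any $f,g\in L_c^\infty(\R^d)$ admit an $\eta$-sparse family $\mathcal S$ with
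\[
 \Bigl|\int_{\R^d}Tf\,g\Bigr|\le C\sum_{Q\in\mathcal S}|Q|\av{f}_{r,Q}\av{g}_{s,Q}.
\]
For $\C^n$-valued functions one uses the convex bodies $\body{\vec f}_{r,Q}:=\{\av{\varphi\vec f}_Q:\av{\varphi}_{r',Q}\le1\}$, which go back to \cite{NPTV}. An \emph{$(r,s)$-convex body bound of order $n$} is defined in the same way by the inequality
\[
 \Bigl|\sum_{j=1}^n\int_{\R^d}Tf_j\,g_j\Bigr|\le C\sum_{Q\in\mathcal S}|Q|\sup\bigl\{|a\cdot b|:a\in\body{\vec f}_{r,Q},\ b\in\body{\vec g}_{s,Q}\bigr\}.
\]
Laukkarinen and Lorist \cite{LL} derive both bounds from \eqref{eq:quant}. Theorem \ref{thm:A} reduces their hypothesis to \eqref{eq:qual}.

\begin{lcorollary}\label{cor:B}
Let $1<p<\infty$ and let $T\colon L^\infty_c(\R^d)\to L^1_{\loc}(\R^d)$ be linear. The following are equivalent:
\begin{enumerate}[\rm(i)]
\item $\|T\|_{L^p(w)}<\infty$ for each $w\in A_p$;
\item $T$ has an $(r,s)$-sparse bound for all $r,s\in(1,2)$;
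\item $T$ has $(r,s)$-convex body bounds of every order for all $r,s\in(1,2)$.
\end{enumerate}
\end{lcorollary}

\medskip

The distinction between \eqref{eq:qual} and \eqref{eq:quant} also lies at the foundation of weighted theory over general bases \cite{Jaw,Per,CMP}. A \emph{basis} in a $\sigma$-finite measure space is a family $\B$ of sets of positive finite measure. Using these sets in place of cubes, one defines $[w]_{A_{p,\B}}$, the class $A_{p,\B}$ and the maximal operator $M_\B$. One calls $\B$ a \emph{Muckenhoupt basis} if $M_\B$ is bounded on $L^p(w)$ for all $1<p<\infty$ and $w\in A_{p,\B}$.

This definition is qualitative. The constants in extrapolation over $\B$ involve weighted norms of $M_\B$, and the definition does not say that these are controlled by the characteristic. Bounds of Buckley's type are known for particular bases, see \cite{LPR}. In the matrix setting, such control is made part of the definition in \cite[Definition 4.3]{Wat}. For scalar weights it turns out to be automatic, although no rate can be specified.

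\begin{ltheorem}\label{thm:C}
Let $\B$ be a Muckenhoupt basis. For each $1<p<\infty$ there is an increasing function $\phi_p$ such that
\[
 \|M_\B\|_{L^p(w)}\le\phi_p([w]_{A_{p,\B}}),\qquad w\in A_{p,\B}.
\]
On the other hand, for every increasing $\psi\colon[1,\infty)\to[1,\infty)$ there is a Muckenhoupt basis $\B$ of open subsets of $\R$ such that
\[
 \sup_{w\in A_{p,\B}}\frac{\|M_\B\|_{L^p(w)}}{\psi([w]_{A_{p,\B}})}=\infty,\qquad 1<p<\infty .
\]
\end{ltheorem}

The two assertions are proved in Theorem \ref{thm:bases} and Proposition \ref{prop:norate}.

\medskip

Finally, we consider the multilinear classes of \cite{LOPTT}, for which extrapolation was established in \cite{LMO,Nie}. Let $1<p_1,\dots,p_m<\infty$ and $\frac1p=\sum_j\frac1{p_j}$. For positive functions $w_1,\dots,w_m$ with product $w$, put
\[
 [\vec w]_{A_{\vec p}}:=\sup_Q\,\av{w}_{p,Q}\prod_{j=1}^m\av{w_j^{-1}}_{p_j',Q}.
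\]
We call $T$ \emph{multi-sublinear} if $|T(f_1,\dots,f_m)|$ is subadditive and absolutely homogeneous in each argument.

\begin{ltheorem}\label{thm:D}
Let $T\colon L^\infty_c(\R^d)^m\to L^0(\R^d)$ be multi-sublinear. Suppose that for every $\vec w$ with $[\vec w]_{A_{\vec p}}<\infty$ there is a constant $C_{\vec w}$ such that
\[
 \|T(f_1,\dots,f_m)w\|_{L^p}\le C_{\vec w}\prod_{j=1}^m\|f_jw_j\|_{L^{p_j}}
\]
for all $f_j\in L^\infty_c(\R^d)$ with $f_jw_j\in L^{p_j}(\R^d)$. Then one can take $C_{\vec w}=\phi([\vec w]_{A_{\vec p}})$ for an increasing function $\phi$.
\end{ltheorem}

Theorem \ref{thm:D} is contained in Theorem \ref{thm:multi}. Since the weights $w_j$ are coupled through their product, it requires a different truncation, which we obtain from a logarithmic cutoff.

\medskip

Section \ref{sec:main} proves the uniform boundedness principle for abstract classes of weights and deduces Theorem \ref{thm:A} and Corollary \ref{cor:B}. Muckenhoupt bases are treated in Section \ref{sec:bases} and multilinear weights in Section \ref{sec:multi}.

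\section{The uniform boundedness principle}\label{sec:main}

The geometry of cubes plays almost no role in the argument, so we work on a measure space. The exponent $1\le p<\infty$ is fixed throughout this section.

\subsection{Classes of weights and admissible functionals}
Let $(\Omega,\mu)$ be a measure space with an \emph{exhaustion}, that is, a sequence $\Omega_1\subset\Omega_2\subset\cdots$ of sets of positive finite measure whose union has full measure. On $\R^d$ we take $\Omega_k=[-k,k]^d$. Let $L^\infty_c$ consist of the bounded measurable functions that vanish outside some $\Omega_k$. Let $L^1_{\loc}$ be the Fr\'echet space defined by the seminorms $\int_{\Omega_k}|f|\,d\mu$. A \emph{weight} is an almost everywhere positive element of $L^1_{\loc}$, and sets of weights carry the topology of $L^1_{\loc}$.

For $0<\mu(E)<\infty$, write $w(E):=\int_Ew\,d\mu$, $A_Ef:=\av{f}_E\ind_E$ and
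\[
 [w]_{p,E}:=\av{w}_E\av{w^{1-p'}}_E^{p-1},
\]
with the same convention as before for $p=1$. We use the standard identity
\begin{equation}\label{eq:avg}
 [w]_{p,E}=\|A_E\|_{L^p(w)}^p .
\end{equation}
The inequality ``$\geq$'' is H\"older's inequality. For the converse, test with $\min(w^{1-p'},k)\ind_{E\cap\Omega_k}$ if $p>1$, and with indicators of subsets of $E\cap\Omega_k$ if $p=1$, and let $k\to\infty$. H\"older's inequality also gives
\begin{equation}\label{eq:subset}
 \Bigl(\frac{\mu(F)}{\mu(E)}\Bigr)^pw(E)\le[w]_{p,E}\,w(F),\qquad F\subset E .
\end{equation}

\begin{definition}
A set $\W$ of weights is a \emph{linear class} if there is a family $\mathscr S$ of linear maps $L^\infty_c\to L^0$ such that
\[
 \W=\{w:\|S\|_{L^p(w)}\le1\text{ for all }S\in\mathscr S\}.
\]
It is \emph{tight} if $\sup_{w\in\W}[w]_{p,\Omega_k}<\infty$ for every $k$.

A functional $N$ from a set of weights to $[0,\infty]$ is \emph{admissible} if it is lower semicontinuous and if, for each $\lambda\ge1$, there is $C_\lambda\in(0,\infty)$ such that
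\begin{equation}\label{eq:comparable}
 N(v)\le C_\lambda N(w)\quad\text{whenever}\quad cv\le w\le\lambda cv\ \text{ for some constant }c>0 .
\end{equation}
\end{definition}

Best constants in weighted inequalities are admissible.

\begin{lemma}\label{lem:admissible}
Let $\mathcal F\subset L^\infty_c\times L^0$ be any family of pairs. Let $q,r,\beta\in(0,\infty)$ and $\alpha\in(0,1]$ satisfy $\alpha/q=\beta/r$. Let $N(w)$ be the least constant in
\[
 \|g\|_{L^r(w^\beta)}\le N(w)\|f\|_{L^q(w^\alpha)},\qquad(f,g)\in\mathcal F .
\]
Then $N$ is admissible on the set of all weights. The same holds with $L^{r,\infty}(w^\beta)$ on the left. In particular, $w\mapsto\|T\|_{L^p(w)}$ is admissible for every map $T\colon L^\infty_c\to L^0$.
\end{lemma}

\begin{proof}
Since $\alpha/q=\beta/r$, property \eqref{eq:comparable} holds with $C_\lambda=\lambda^{\alpha/q}$.

Suppose that $w_j\to w$ in $L^1_{\loc}$ and $N(w_j)\le C$. Passing to a subsequence, we may assume convergence almost everywhere. As $|w_j^\alpha-w^\alpha|\le|w_j-w|^\alpha$, we also have $w_j^\alpha\to w^\alpha$ in $L^1_{\loc}$. Thus Fatou's lemma gives, for $(f,g)\in\mathcal F$,
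\[
 \|g\|_{L^r(w^\beta)}\le\liminf_j\|g\|_{L^r(w_j^\beta)}\le C\lim_j\|f\|_{L^q(w_j^\alpha)}=C\|f\|_{L^q(w^\alpha)} .
\]
For the weak-type norm, apply Fatou's lemma on each set $\{|g|>t\}$.
\end{proof}

\begin{lemma}\label{lem:baire}
If $\W$ is a tight linear class, then $\W\cup\{0\}$ is closed in $L^1_{\loc}$. Consequently, $\W$ is a Baire space.
\end{lemma}

\begin{proof}
Let $w_j\in\W$ converge to $w\neq0$. Then $w\geq0$, and $w(\Omega_k)>0$ for all large $k$. Apply \eqref{eq:subset} to $w_j$ with $E=\Omega_k$ and $F=\Omega_k\cap\{w=0\}$. By tightness, the right-hand side tends to $0$ as $j\to\infty$, so $\mu(F)=0$. Hence $w$ is a weight, and Lemma \ref{lem:admissible} gives $\|S\|_{L^p(w)}\le1$ for all $S\in\mathscr S$. This proves the first assertion. The second follows because $\W$ is open in the completely metrizable space $\W\cup\{0\}$.
\end{proof}

\subsection{Truncation of one weight by another}
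In a category argument we must remain inside the given class, so we cannot afford to lose a constant factor when taking a maximum or a minimum. We replace the maximum by $u+v$ and the minimum by
\[
 u\psum v:=\min_{0\le t\le1}\bigl(t^pu+(1-t)^pv\bigr)=
 \begin{cases}(u^{1-p'}+v^{1-p'})^{1-p},&p>1,\\ \min(u,v),&p=1.\end{cases}
\]
This operation is increasing in both arguments and satisfies
\begin{equation}\label{eq:psum}
 2^{1-p}\min(u,v)\le u\psum v\le\min(u,v),\qquad\lim_{\lambda\to\infty}u\psum\lambda=u .
\end{equation}

\begin{lemma}\label{lem:stable}
Let $\W$ be a linear class, $u,v\in\W$ and $c>0$. Then $cu$, $u+v$ and $u\psum v$ belong to $\W$.
\end{lemma}

\begin{proof}
The inequality $\int|Sf|^pw\,d\mu\le\int|f|^pw\,d\mu$ is linear in $w$, which settles the first two cases. For the third, note that the definition of $u\psum v$ gives
\[
 |a+b|^p\,(u\psum v)\le|a|^pu+|b|^pv,\qquad a,b\in\C .
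\]
The minimum in that definition is attained at the measurable function $t=u^{1-p'}/(u^{1-p'}+v^{1-p'})$ if $p>1$, and at $t=\ind_{\{u\le v\}}$ if $p=1$. For $f\in L^\infty_c$, both $tf$ and $(1-t)f$ lie in $L^\infty_c$. Hence, for $S\in\mathscr S$,
\begin{align*}
 \int|Sf|^p\,(u\psum v)\,d\mu&\le\int|S(tf)|^pu\,d\mu+\int|S((1-t)f)|^pv\,d\mu\\
 &\le\int|f|^p\bigl(t^pu+(1-t)^pv\bigr)\,d\mu=\int|f|^p\,(u\psum v)\,d\mu .\qedhere
\end{align*}
\end{proof}

The next lemma produces a weight that is close to $u$ and at the same time comparable to $v$. What matters is that $\delta$ is chosen before $v$.

\begin{lemma}\label{lem:trunc}
Let $u$ be a weight, let $E=\Omega_k$ for some $k$, and let $L\ge1$ and $\varepsilon>0$. There is $\delta\in(0,1)$ such that, for every weight $v$ with $\av{v}_E=1$ and $[v]_{p,E}\le L$, the weight
\[
 z:=(u+\delta v)\psum(\delta^{-1}v)
\]
satisfies
\[
 2^{1-p}\delta v\le z\le\delta^{-1}v\quad\text{on }\Omega,\qquad\int_E|z-u|\,d\mu<\varepsilon .
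\]
\end{lemma}

\begin{proof}
The pointwise bounds follow from \eqref{eq:psum} for every $\delta\in(0,1)$. Since $z\le u+\delta v$, we have
\[
 \int_E(z-u)_+\,d\mu\le\delta\mu(E).
\]
Let $F:=E\cap\{v<\delta^{1/2}\}$. As $v(E)=\mu(E)$ and $v(F)\le\delta^{1/2}\mu(E)$, inequality \eqref{eq:subset} yields
\[
 \mu(F)\le(L\delta^{1/2})^{1/p}\mu(E).
\]
On $E\setminus F$ we have $z\ge u\psum\delta^{-1/2}$. Therefore
\[
 \int_E(u-z)_+\,d\mu\le\int_Fu\,d\mu+\int_E\bigl(u-u\psum\delta^{-1/2}\bigr)\,d\mu .
\]
As $\delta\to0$, the first term tends to zero uniformly in $v$, because $u$ is integrable on $E$. The second term does not involve $v$, and it tends to zero by \eqref{eq:psum} and dominated convergence.
\end{proof}

\subsection{Proof of the main result}
We first give the abstract form of the principle.

\begin{theorem}\label{thm:abstract}
Let $\W$ be a tight linear class and let $N\colon\W\to[0,\infty]$ be admissible. Then either $N$ is bounded on $\W$, or $\{w\in\W:N(w)=\infty\}$ is a dense $G_\delta$ subset of $\W$. In particular, if $N$ is finite on $\W$, then it is bounded on $\W$.
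\end{theorem}

\begin{proof}
The sets $\W_n:=\{w\in\W:N(w)\le n\}$, $n\geq1$, are closed in $\W$. If all of them have empty interior, then the second alternative holds by Lemma \ref{lem:baire}. Otherwise there are $n,k\ge1$, $u\in\W$ and $\varepsilon>0$ such that
\begin{equation}\label{eq:ball}
 N(z)\le n\quad\text{for all }z\in\W\text{ with }\int_{\Omega_k}|z-u|\,d\mu<\varepsilon .
\end{equation}
Let $\delta$ be given by Lemma \ref{lem:trunc} for $u$, $E=\Omega_k$, $L=\sup_{w\in\W}[w]_{p,\Omega_k}$ and $\varepsilon$.

Take any $w\in\W$, put $v:=w/\av{w}_{\Omega_k}$ and define $z$ as in that lemma. Then $z\in\W$ by Lemma \ref{lem:stable}, so $N(z)\le n$ by \eqref{eq:ball}. Moreover, $cw\le z\le\lambda cw$ with $c=2^{1-p}\delta/\av{w}_{\Omega_k}$ and $\lambda=2^{p-1}\delta^{-2}$. Hence $N(w)\le C_\lambda n$ by \eqref{eq:comparable}, and this bound is independent of $w$.
\end{proof}

We call a basis $\B$ \emph{connected} if it contains a sequence $B_1,B_2,\dots$, possibly with repetitions, such that the sets $\Omega_k:=B_1\cup\dots\cup B_k$ form an exhaustion and $\mu(B_{k+1}\cap\Omega_k)>0$ for all $k$. We then use this exhaustion. Examples are the cubes and the axis-parallel rectangles in $\R^d$, and the balls in a space of homogeneous type.

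\begin{theorem}\label{thm:connected}
Let $\B$ be a connected basis and let $K\ge1$. Then $\W:=\{w:[w]_{A_{p,\B}}\le K\}$ is a tight linear class. Consequently, each inequality in Lemma \ref{lem:admissible} either holds with one constant for all $w\in\W$, or fails for a dense $G_\delta$ set of $w\in\W$.
\end{theorem}

\begin{proof}
Every $w\in\W$ is integrable on each $B\in\B$ and so lies in $L^1_{\loc}$. By \eqref{eq:avg}, $\W$ is the linear class defined by $\{K^{-1/p}A_B:B\in\B\}$.

Tightness follows by induction on $k$ from the following claim: if $\mu(E\cap F)>0$ and $[w]_{p,E},[w]_{p,F}\le L$, then $[w]_{p,E\cup F}$ is bounded in terms of $E$, $F$, $L$ and $p$. To prove it, normalize $w(E\cap F)=1$. Then \eqref{eq:subset} bounds $w(E)$ from above, while
\[
 \av{w^{1-p'}}_E^{p-1}\le L/\av{w}_E\le L\mu(E).
\]
The same estimates hold on $F$. Together they bound both factors of $[w]_{p,E\cup F}$. The last assertion now follows from Theorem \ref{thm:abstract}.
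\end{proof}

Theorem \ref{thm:A} is the case of cubes, with $\mathcal F=\{(f,Tf):f\in L_c^\infty\}$, $q=r=p$ and $\alpha=\beta=1$. Since $v\in A_\tau\cap RH_s$ if and only if $v^s\in A_{s(\tau-1)+1}$ (see \cite[Section 3]{CU}), the choice $\alpha=\beta=1/s$ covers limited range estimates. The choice $\alpha=q/r\le1$, $\beta=1$ covers off-diagonal estimates.

\begin{remark}\label{rem:disconnected}
Connectedness cannot be omitted. The standard dyadic intervals in $\R$ do not link the two half-lines. The operator $f\mapsto\av{f}_{[0,1)}\ind_{[-1,0)}$ is bounded on $L^p(w)$ for every dyadic $A_p$ weight. Its norm is $t^{1/p}$ for $w=t\ind_{(-\infty,0)}+\ind_{[0,\infty)}$, which has dyadic characteristic $1$.
\end{remark}

\begin{remark}
Nor can one allow unbounded functions $f$ in the family $\mathcal F$. On $\R$, let $I_n:=(2^{-n},2^{-n}+16^{-n})$ and
\[
 g_n:=8^{n/p}\ind_{I_n},\qquad f_n:=\sum_{j\ne n}g_j,\qquad n\ge1 .
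\]
For a weight $w$, put $a_n(w):=\|g_n\|_{L^p(w)}^p=2^{-n}\av{w}_{I_n}\in(0,\infty)$. At most one $n$ satisfies $a_n(w)>\sum_{j\ne n}a_j(w)$. Hence $\|g_n\|_{L^p(w)}\le C_w\|f_n\|_{L^p(w)}$ for all $n$. The weights $w_n(x):=|x-2^{-n}|^{-1/2}$ all have the same $A_1$ characteristic. However, $a_n(w_n)=2^{n+1}$, whereas $\sum_{j\ne n}a_j(w_n)\le2^{n/2+1}$ because $\operatorname{dist}(2^{-n},I_j)\ge2^{-n-2}$ for $j\neq n$.
\end{remark}

\subsection{Applications to sparse domination and convolution operators}

\begin{proof}[Proof of Corollary \ref{cor:B}]
Write $M_rf:=\sup_Q\av{f}_{r,Q}\ind_Q$. If (i) holds, then \eqref{eq:quant} holds by Theorem \ref{thm:A}. It is shown in \cite[Section 1]{LL} that \eqref{eq:quant} implies an $(r,s)$-sparse bound for all $r,s>1$. That argument uses the weights $(M_rf)^{1-p}M_sg$, whose characteristics are bounded independently of $f$ and $g$. This gives (ii).

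By \cite[Theorem A]{LL}, an $(r,s)$-sparse bound with $\frac1r+\frac1s>1$ implies $(r,s)$-convex body bounds of all orders. Thus (ii) implies (iii), and the converse is the case $n=1$.

Finally, assume (ii) and let $w\in A_p$. Choose $r,s\in(1,2)$ so close to $1$ that $r<p$, $s<p'$, $w\in A_{p/r}$ and $w^{1-p'}\in A_{p'/s}$. Sparseness and Muckenhoupt's theorem give
\[
 \Bigl|\int_{\R^d} Tf\,g\Bigr|\le\frac C\eta\int_{\R^d} M_rf\,M_sg\le C_w\|f\|_{L^p(w)}\|g\|_{L^{p'}(w^{1-p'})},
\]
and (i) follows by duality.
\end{proof}

Theorem \ref{thm:abstract} needs no explicit description of the class of weights. For instance, the next result applies when $S$ is a Bochner--Riesz operator, whose kernel is real-analytic.

\begin{corollary}\label{cor:comparison}
Let $S\colon L^\infty_c(\R^d)\to L^0(\R^d)$ be linear, with $Sf(x)=\int\kappa(x-y)f(y)\,dy$ for almost every $x\notin\supp f$. Assume that $\kappa$ is continuous on $\R^d\setminus\{0\}$ and non-zero on a dense set. Let $T\colon L^\infty_c(\R^d)\to L^0(\R^d)$ be a map such that $\|T\|_{L^p(w)}<\infty$ for every weight with $\|S\|_{L^p(w)}<\infty$. Then there is an increasing function $\phi$ such that
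\[
 \|T\|_{L^p(w)}\le\phi(\|S\|_{L^p(w)})
\]
for all these weights.
\end{corollary}

\begin{proof}
It suffices to show that the linear class $\W=\{w:\|S\|_{L^p(w)}\le K\}$ is tight for every $K>0$. Let $x,y\in\R^d$. Since $\{\kappa\ne0\}$ is open and dense, there is $z\ne x,y$ with $\kappa(x-z)\kappa(z-y)\ne0$. By continuity there are small open balls $U\ni x$, $Z\ni z$, $V\ni y$ and $c>0$ such that $|S\ind_Z|\ge c$ on $U$, and $|Sf|\ge c\int f$ on $Z$ for every bounded $f\ge0$ that vanishes outside $V$. For such $f$ and all $w\in\W$,
\[
 w(U)\Bigl(\int f\Bigr)^p\le(K/c)^p\,w(Z)\Bigl(\int f\Bigr)^p\le(K/c)^{2p}\int f^pw .
\]
Finitely many sets $U\times V$ cover $\Omega_k\times\Omega_k$. Partition $\Omega_k$ into cubes $Q_i$ so small that each $Q_i\times Q_j$ lies in one of these sets. Summing the last estimate over $i$ and $j$ bounds $\|A_{\Omega_k}\|_{L^p(w)}$ uniformly on $\W$. By \eqref{eq:avg}, $\W$ is tight.
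\end{proof}

\section{Muckenhoupt bases}\label{sec:bases}

In this section $1<p<\infty$ and $\B$ is an arbitrary basis in a $\sigma$-finite measure space. The class $A_{p,\B}$ consists of the measurable functions $0<w<\infty$ with $[w]_{A_{p,\B}}=\sup_{B\in\B}[w]_{p,B}<\infty$. We define $M_\B f$ as the essential supremum of the family $\{\av{|f|}_B\ind_B:B\in\B\}$. This agrees with the pointwise supremum for countable bases and for bases of open sets in $\R^d$. By monotone convergence, the norm of $M_\B$ on $L^p(w)$ can be computed on $L_c^\infty$ for any exhaustion.

\subsection{Control by the characteristic}
The obstruction in Remark \ref{rem:disconnected} does not affect $M_\B$, since this operator acts separately on each connected part of the basis.

\begin{theorem}\label{thm:bases}
Let $K\ge1$. If $M_\B$ is bounded on $L^p(w)$ whenever $[w]_{A_{p,\B}}\le K$, then its norms on these spaces are uniformly bounded.
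\end{theorem}

\begin{proof}
Call two members of $\B$ equivalent if they are joined by a finite chain in $\B$ whose consecutive terms intersect in positive measure. By $\sigma$-finiteness, each equivalence class $\B_i$ has a countable subfamily whose union $X_i$ contains every member of $\B_i$ up to a null set. Inserting chains between the members of this subfamily shows that $\B_i$ is a connected basis on $X_i$. The sets $X_i$ have positive measure and are disjoint up to null sets, so there are at most countably many. Moreover,
\[
 [w]_{A_{p,\B}}=\sup_i\,[w|_{X_i}]_{A_{p,\B_i}},\qquad\|M_\B\|_{L^p(w)}=\sup_i\|M_{\B_i}\|_{L^p(w|_{X_i})}.
\]

Let $C_i$ be the supremum of $\|M_{\B_i}\|_{L^p(v)}$ over all weights $v$ on $X_i$ with $[v]_{A_{p,\B_i}}\le K$. Each of these norms is finite, as one sees by extending $v$ by $1$. Hence $C_i<\infty$ by Theorem \ref{thm:connected}. Choose such a weight $v_i$ for which the norm is at least $C_i/2$. Let $w:=v_i$ on $X_i$ and $w:=1$ outside $\bigcup_iX_i$. Then $[w]_{A_{p,\B}}\le K$, and therefore $\sup_iC_i\le2\|M_\B\|_{L^p(w)}<\infty$.
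\end{proof}

\subsection{Bases with arbitrarily fast growth}

\begin{proposition}\label{prop:norate}
Let $\psi\colon[1,\infty)\to[1,\infty)$ be increasing. There is a Muckenhoupt basis $\B$ of open subsets of $\R$, containing all bounded open intervals, such that for every $1<p<\infty$ and every integer $n\ge p$ some $w\in A_{p,\B}$ satisfies
\[
 \|M_\B\|_{L^p(w)}\ge n\,\psi([w]_{A_{p,\B}}).
\]
\end{proposition}

\begin{proof}
Choose integers $N_n\ge2$ with
\begin{equation}\label{eq:Nn}
 \tfrac14N_n^{1/(2n)}\ge n\,\psi\bigl((16n^2)^n\bigr),
\end{equation}
and pairwise disjoint intervals $J_n=(a_n,a_n+N_n+1)$. Put
\[
 I_n:=(a_n,a_n+N_n^{-2n}),\qquad U_{n,i}:=(a_n+i,a_n+i+1),\quad1\le i\le N_n .
\]
Let $\B$ consist of the bounded open intervals and the sets $B_{n,i}:=I_n\cup U_{n,i}$. Note that $1\le|B_{n,i}|\le2$.

We first check that $\B$ is a Muckenhoupt basis. With $M$ the uncentered Hardy--Littlewood maximal operator, we have
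\begin{equation}\label{eq:split}
 M_\B f\le Mf+\sum_n\ind_{J_n}\int_{I_n}|f|+\sum_n\ind_{I_n}\int_{J_n}|f| .
\end{equation}
Let $w\in A_{p,\B}\subset A_p$ and $\sigma:=w^{1-p'}$. Then $M$ is bounded on $L^p(w)$. Since the $J_n$ are disjoint, the other two operators in \eqref{eq:split} have norms at most
\[
 \sup_n\,\max\bigl\{w(J_n)^{1/p}\sigma(I_n)^{1/p'},\ w(I_n)^{1/p}\sigma(J_n)^{1/p'}\bigr\}.
\]
As $w$ and $\sigma$ are $A_\infty$ weights \cite{CF}, there are $C,\gamma>0$ such that $w(I_n)/w(J_n)$ and $\sigma(I_n)/\sigma(J_n)$ are at most $C(|I_n|/|J_n|)^\gamma$. Also $w(J_n)^{1/p}\sigma(J_n)^{1/p'}\le[w]_{A_p}^{1/p}|J_n|$. The $n$th term of the supremum is therefore at most $C_wN_n^{1-2n\gamma/\max(p,p')}$. This is bounded in $n$, because the exponent is negative for all large $n$.

For the lower bound, fix $n\ge p$ and set
\[
 \delta:=\frac1{4np},\qquad\sigma(x):=1+\delta|x-a_n|^{\delta-1},\qquad w:=\sigma^{1-p}.
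\]
We claim that $[\,|x|^{\delta-1}]_{A_1}\le4/\delta$. Indeed, let $I$ be an interval and $R:=\sup_{x\in I}|x|$, so that the infimum of $|x|^{\delta-1}$ on $I$ is $R^{\delta-1}$. If $|I|\ge R/2$, the average over $I$ is at most $4R^{\delta-1}/\delta$. Otherwise $|x|\ge R/2$ on $I$, and the average is at most $2R^{\delta-1}$. It follows that $[\sigma]_{A_1}\le4/\delta$, and hence $[w]_{A_p}\le(4/\delta)^{p-1}$.

The function $\delta|x|^{\delta-1}$ has integral $2$ over $(-1,1)$ and is at most $1$ elsewhere. Thus $\av{\sigma}_B\le4$ for every set $B$ with $1\le|B|<\infty$. Since $w\le1$, we conclude that
\begin{equation}\label{eq:char}
 [w]_{A_{p,\B}}\le(4/\delta)^{p-1}\le(16n^2)^n .
\end{equation}

Now take $f:=\sigma\ind_{I_n}$ and $s:=\sigma(I_n)\ge N_n^{-2n\delta}$, so that $\|f\|_{L^p(w)}^p=s$. On each $U_{n,i}$ we have $M_\B f\ge s/2$ and $w\ge2^{1-p}$. Consequently,
\[
 \|M_\B\|_{L^p(w)}^p\ge4^{-p}N_ns^{p-1}\ge4^{-p}N_n^{1/2}.
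\]
As $p\le n$, the assertion follows from \eqref{eq:Nn} and \eqref{eq:char}.
\end{proof}

\section{Multilinear weights}\label{sec:multi}

Lemma \ref{lem:stable} rests on the interpolation of linear operators and does not apply to multilinear classes. We will pass instead from one tuple of weights to another through geometric means with a slowly varying exponent. This increases the characteristic by an arbitrarily small factor, which is enough for a category argument.

\subsection{Logarithmic coordinates}
Fix $q_0,\dots,q_m\in(0,\infty)$. Let $H:=\{x\in\R^{m+1}:x_0+\dots+x_m=0\}$, with the norm $|x|:=\max_j|x_j|$. For measurable $b\colon\R^d\to H$, define
\[
 [b]:=\sup_Q\prod_{j=0}^m\av{e^{q_jb_j}}_Q^{1/q_j}.
\]
Adding a constant vector in $H$ to $b$ changes none of these products. If $[b]<\infty$, then the positive parts of the $b_j$ are locally integrable, and hence $b\in L^1_{\loc}(\R^d;H)$. We have $[b]=[\vec w]_{A_{\vec p}}$ for
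\begin{equation}\label{eq:dictionary}
 b=(\log w,-\log w_1,\dots,-\log w_m),\qquad(q_0,\dots,q_m)=(p,p_1',\dots,p_m').
\end{equation}

We use the reverse H\"older inequality in the following form \cite[Section 2]{HP}. If a weight $v$ satisfies $\av{v}_Q\le A\exp\av{\log v}_Q$ for all cubes $Q$, then there is $\rho>1$, depending only on $d$ and $A$, such that $\av{v}_{\rho,Q}\le2\av{v}_Q$ for all $Q$.

\begin{lemma}\label{lem:exp}
Let $K\ge1$. There are $\gamma,C>0$, depending only on $d$, $K$ and the $q_j$, with the following property. Let $[a],[b]\le K$, let $Q$ be a cube and put
\[
 \tilde a:=a-\av{a}_Q,\qquad\tilde b:=b-\av{b}_Q,\qquad h:=|\tilde a-\tilde b| .
\]
Then
\[
 \bigl\langle(1+e^{q_j\tilde a_j}+e^{q_j\tilde b_j})\,e^{2\gamma h}\bigr\rangle_Q\le C,\qquad0\le j\le m .
\]
\end{lemma}

\begin{proof}
The numbers $\av{e^{q_j\tilde a_j}}_Q^{1/q_j}$ are at least $1$ by Jensen's inequality, and their product is at most $K$. Thus $\av{e^{q_j\tilde a_j}}_Q\le K^{q_j}$. This holds for all cubes, so the reverse H\"older inequality bounds $\av{e^{q_j\tilde a_j}}_{\rho,Q}$ for some $\rho>1$.

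Since $\tilde a$ takes values in $H$, we have $|\tilde a|\le m\max_j\tilde a_j$. With $\kappa:=\min_jq_j/(2m)$, it follows that $e^{2\kappa|\tilde a|}\le\sum_je^{q_j\tilde a_j}$. The same estimates hold for $b$, so $\av{e^{\kappa h}}_Q$ is bounded by the Cauchy--Schwarz inequality. H\"older's inequality now gives the assertion with $2\gamma=\kappa/\rho'$.
\end{proof}

\subsection{A logarithmic cutoff}
For $L\ge1$ and $\varepsilon>0$, let $\theta(t):=1$ for $0\le t\le L$ and $\theta(t):=(1-\varepsilon\log(t/L))_+$ for $t>L$. Given $a,b\colon\R^d\to H$, set
\begin{equation}\label{eq:z}
 z:=b+\theta(|a-b|)(a-b).
\end{equation}
Then $z$ takes values in $H$ and
\begin{equation}\label{eq:zbounds}
 |z-b|\le Le^{1/\varepsilon},\qquad|z-a|\le|a-b|\,\ind_{\{|a-b|>L\}}\le L^{-1}|a-b|^2 .
\end{equation}

\begin{lemma}\label{lem:cutoff}
Let $K\ge1$ and $\eta>0$. There is $\varepsilon>0$ such that, for all $L\ge1$ and all $a,b$ with $[a],[b]\le K$, the function \eqref{eq:z} satisfies $[z]\le(1+\eta)K$.
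\end{lemma}

\begin{proof}
Fix a cube $Q$ and use the notation of Lemma \ref{lem:exp}. Put $x:=a-b$ and $y:=\av{a-b}_Q$, so that $x-y=\tilde a-\tilde b$. Define
\[
 \vartheta:=\theta(\max(|x|,|y|)),\qquad\theta_Q:=\theta(|y|),\qquad c:=\av{b}_Q+\theta_Qy\in H .
\]
Here $\theta_Q$ and $c$ are constants. Since $|\theta'(t)|\le\varepsilon/\max(t,1)$ almost everywhere,
\[
 0\le\theta(s)-\theta(t)\le\frac{\varepsilon(t-s)}{\max(s,1)},\qquad0\le s\le t .
\]
Applying this with $s=\min(|x|,|y|)$ and $t=\max(|x|,|y|)$, we obtain $|\vartheta-\theta_Q|\le\varepsilon h$ and
\[
 \bigl|\theta(|x|)x-\theta(|y|)y-\vartheta(x-y)\bigr|=(\theta(s)-\theta(t))\,s\le\varepsilon h .
\]
As $z-c=\tilde b+\theta(|x|)x-\theta(|y|)y$, it follows that $|z-c-\vartheta\tilde a-(1-\vartheta)\tilde b|\le\varepsilon h$. This yields two estimates for each coordinate:
\begin{align}
 z_j-c_j&\le\theta_Q\tilde a_j+(1-\theta_Q)\tilde b_j+\varepsilon(h+h^2),\label{eq:near}\\
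 z_j-c_j&\le\max(\tilde a_j,\tilde b_j)+\varepsilon h .\label{eq:far}
\end{align}

Let $F_j:=\exp\bigl(q_j(\theta_Q\tilde a_j+(1-\theta_Q)\tilde b_j)\bigr)$. The inequalities of Jensen and H\"older give
\[
 \av{F_j}_Q\ge1,\qquad\prod_{j=0}^m\av{F_j}_Q^{1/q_j}\le[a]^{\theta_Q}[b]^{1-\theta_Q}\le K .
\]
Let $R>0$ and assume that $\varepsilon\max_jq_j\le\gamma$. We use \eqref{eq:near} where $h\le R$, and \eqref{eq:far} together with Lemma \ref{lem:exp} where $h>R$. The result is
\[
 \av{e^{q_j(z_j-c_j)}}_Q\le e^{q_j\varepsilon(R+R^2)}\av{F_j}_Q+Ce^{-\gamma R}\le\bigl(e^{q_j\varepsilon(R+R^2)}+Ce^{-\gamma R}\bigr)\av{F_j}_Q .
\]
Since $c\in H$ and $Q$ was arbitrary,
\[
 [z]\le K\prod_{j=0}^m\bigl(e^{q_j\varepsilon(R+R^2)}+Ce^{-\gamma R}\bigr)^{1/q_j}.
\]
It remains to choose first $R$ large and then $\varepsilon$ small.
\end{proof}

\subsection{Proof of the multilinear result}
Let $p_0,\dots,p_m\in(0,\infty)$ and let $T\colon L^\infty_c(\R^d)^m\to L^0(\R^d)$ be multi-sublinear. Denote by $N(b)\in[0,\infty]$ the least constant such that
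\begin{equation}\label{eq:multi}
 \|T(f_1,\dots,f_m)e^{b_0}\|_{L^{p_0}}\le N(b)\prod_{j=1}^m\|f_je^{-b_j}\|_{L^{p_j}}
\end{equation}
for all $f_j\in L^\infty_c(\R^d)$ for which the norms on the right are finite. Directly from the definition,
\begin{equation}\label{eq:multicomp}
 N(b+c)=N(b)\quad(c\in H),\qquad N(b)\le e^{(m+1)\lambda}N(z)\quad\text{if }|z-b|\le\lambda .
\end{equation}
In view of \eqref{eq:dictionary}, Theorem \ref{thm:D} follows by applying the next result for every $K$.

\begin{theorem}\label{thm:multi}
Let $K>1$ and suppose that $N(b)<\infty$ whenever $[b]\le K$. Then
\[
 \sup_{[b]\le K'}N(b)<\infty,\qquad 1\le K'<K .
\]
\end{theorem}

\begin{proof}
We first show that $N$ is lower semicontinuous on $X:=L^1_{\loc}(\R^d;H)$. Let $b^{(i)}\to b$ in $X$ with $N(b^{(i)})\le C$. We may assume convergence almost everywhere, so that the sets $E_k:=\{\sup_i|b^{(i)}|\le k\}$ increase to a set of full measure. Let $f_j\in L_c^\infty(\R^d)$ satisfy $f_je^{-b_j}\in L^{p_j}$. Apply \eqref{eq:multi} for $b^{(i)}$ to the functions $f_j\ind_{E_k}$. Letting $i\to\infty$, with Fatou's lemma on the left and dominated convergence on the right, we get
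\[
 \|T(f_1\ind_{E_k},\dots,f_m\ind_{E_k})e^{b_0}\|_{L^{p_0}}\le C\prod_{j=1}^m\|f_je^{-b_j}\|_{L^{p_j}} .
\]
Since $[0]=1$, we have $N(0)<\infty$. By multi-sublinearity, $|T(f_1\ind_{E_k},\dots,f_m\ind_{E_k})|$ therefore converges to $|T(f_1,\dots,f_m)|$ in $L^{p_0}$, and almost everywhere along a subsequence. A second application of Fatou's lemma gives $N(b)\le C$.

Let $\mathscr U:=\{b\in X:[b]<K\}$. By Fatou's lemma, its closure in $X$ is contained in $\{[b]\le K\}$, where $N$ is finite. Baire's theorem provides a non-empty relatively open subset of this closure on which $N$ is bounded. That subset meets $\mathscr U$. Hence there are $a\in\mathscr U$, a cube $Q_0$ and $n,\varepsilon_0>0$ such that
\begin{equation}\label{eq:multiball}
 N(z)\le n\quad\text{for all }z\in\mathscr U\text{ with }\av{|z-a|}_{Q_0}<\varepsilon_0 .
\end{equation}

After increasing $K'$, we may assume that $[a]\le K'<K$. Choose $\eta>0$ with $(1+\eta)K'<K$, and let $\varepsilon$ be given by Lemma \ref{lem:cutoff} for $K'$ and $\eta$. Let $[b]\le K'$. By \eqref{eq:multicomp} we may assume that $\av{b}_{Q_0}=\av{a}_{Q_0}$. Lemma \ref{lem:exp} then gives $\av{|a-b|^2}_{Q_0}\le C_0$, with $C_0$ independent of $b$.

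Set $L:=1+C_0/\varepsilon_0$ and define $z$ by \eqref{eq:z}. Then $z\in\mathscr U$ by Lemma \ref{lem:cutoff}, and $\av{|z-a|}_{Q_0}<\varepsilon_0$ by \eqref{eq:zbounds}. Combining \eqref{eq:zbounds}, \eqref{eq:multicomp} and \eqref{eq:multiball}, we arrive at
\[
 N(b)\le n\exp\bigl((m+1)Le^{1/\varepsilon}\bigr),
\]
and the right-hand side does not depend on $b$.
\end{proof}

\end{document}
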